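\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SE}{$\mathsf{S}$-\textit{Emp}}
\newcommand{\AEm}{$\mathsf{A}$-\textit{Emp}}
\newcommand{\ASE}{$\mathsf{AS}$-\textit{Emp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

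\title{Sharp Convergence of Smoothed Empirical Measures\\ under Adapted Wasserstein Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ independent paths of an $\R^d$-valued process with $T$ time steps and Lipschitz kernels. For compactly supported laws, Hou proved that \textit{smoothed empirical measures} (\SE) converge at rate $N^{-1/(dT+2)}$ under the \textit{adapted Wasserstein distance} $\AW_1$. We show that the true rate is $N^{-1/(T+1)}$ for $d=1$, $(\log N/N)^{1/(2T)}$ for $d=2$, and $N^{-1/(dT)}$ for $d\ge3$. More generally, under $\AW_p$ with any $p\ge1$ and a moment bound of any order $q>p$, we determine up to constants the worst-case error of \SE{} at every bandwidth $\sigma\le1$, and the minimax rate over all estimators. All critical cases are included. We also prove a deviation bound $e^{-cNx^2}$, characterize the bandwidths that give almost sure convergence for every law, and extend the upper bounds to \textit{adapted smoothed empirical measures} (\ASE). One ingredient concerns classical empirical measures: the logarithm in the Fournier--Guillin bound can be removed when $d=2p>2$.
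\end{abstract}

\section{Introduction}\label{sec:intro}

Values of optimal stopping, hedging and other multistage problems depend on the conditional laws of the underlying process. The adapted Wasserstein distance compares these conditional laws, and this makes it a natural loss for estimating a process from sample paths. Empirical measures are not consistent under this loss. They can be repaired by convolution, which gives \SE{} \cite{PP16}, by projection on a grid, which gives \textit{adapted empirical measures} (\AEm) \cite{BBBW22,AH24}, or by projecting several noisy copies of each path, which gives \ASE{} \cite{Hou24}.

The main theorem of Hou \cite{Hou24} treats \SE{} with bandwidth $N^{-1/(dT+2)}$. It gives almost sure convergence under $\AW_1$ for integrable laws. For compactly supported laws with Lipschitz kernels, it gives the mean rate $N^{-1/(dT+2)}$ and a deviation bound whose exponent is sublinear in $N$. The rate is slower than that of \AEm. The proof passes through total variation, which pays for the bandwidth in all $dT$ coordinates. We show that only the $d(T-1)$ coordinates on which one conditions have to be paid for. Our contributions are the following.
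\begin{itemize}
\item We find the exact order of the worst-case $\AW_p$-error of \SE, as a function of sample size and bandwidth, with compactness replaced by any moment of order $q>p$. We add a deviation bound with exponent linear in $N$, and a necessary and sufficient condition for universal consistency (Theorem~\ref{thm:S}).
\item We find the minimax rate for all $d,T,p,q$, logarithms included (Theorem~\ref{thm:minimax}). \SE{} attain it if and only if $q$ exceeds an explicit threshold. A position-dependent bandwidth always attains it.
\item We prove the same upper bounds for \ASE, uniformly in the number of copies and under no assumption on the smoothed law (Theorem~\ref{thm:AS}).
\item We show that the empirical measure of $n$ samples from any law on $[0,1]^d$ has expected $\W_p^p$-error $O(n^{-1/2})$ in the critical dimension $d=2p>2$ (Theorem~\ref{thm:match}).
\end{itemize}

\paragraph{Related Literature.}
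Backhoff et al.\ \cite{BBBW22} obtain $\AW_1$-rates for \AEm{} on the cube, which are optimal for $d\ge3$; see Table~\ref{tab}. Acciaio--Hou \cite{AH24} treat unbounded laws under conditional moment assumptions, and their non-uniform grid is the precursor of our position-dependent bandwidth. Rates for smooth densities are given in \cite{AHP25}. The papers \cite{BLPW24,LPW25,Wan26} study the distance between \SE{} and the \emph{smoothed} law.

Estimation of a single conditional law under Wasserstein loss is studied in \cite{DMP23,BCJ25,PMK26}. The closest of these works is Park--Moon--Kim \cite{PMK26}. They find the minimax rate on a cube for $\W_1$, including the logarithm in dimension two, and for $\W_p$ when densities are bounded above and below. In view of Lemma~\ref{lem:kernel}, our minimax rate for $p=1$ and compact support is essentially their result. They do not consider unbounded laws, unrestricted laws for $p>1$, or \SE.

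For classical empirical measures we use the dyadic method of \cite{DSS13,FG15}. For $(d,p)=(2,1)$ we use the Fourier method of Bobkov--Ledoux \cite{BL21} and the lower bound of Ajtai--Koml\'os--Tusn\'ady \cite{AKT84}. For $d=2p>2$, the best bound for arbitrary laws that we know of is $n^{-1/2}\log(1+n)$, from \cite{FG15}. Our consistency criterion is an analogue of Devroye's theorem on kernel density estimators \cite{Dev83}.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} states the results. Section~\ref{sec:kernel} compares $\AW_p$ with errors of kernels, and Section~\ref{sec:match} bounds a transport cost in $\R^d$. Section~\ref{sec:scheme} combines the two for general smoothing schemes. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Appendix~\ref{app} evaluates a sum that appears in both.

\paragraph{Notations.}
We fix $d\ge1$, $T\ge2$, $p\in[1,\infty)$, and put
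\[
k=d(T-1),\qquad b=\max\{d,2p\}.
\]
The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the volume of a cube, or the mass of a measure. For paths, $x_{1:t}=(x_1,\dots,x_t)$ and $\|x_{1:t}\|=\sum_{s\le t}|x_s|$. We write $M_q(\mu)=\int\|x\|^q\,\mu(dx)$, and $\cP_p$ for the laws with $M_p<\infty$. If $X\sim\mu$, then $\mu_{1:t}$ is the law of $X_{1:t}$ and $\mu_{x_{1:t}}$ is the law of $X_{t+1}$ given $X_{1:t}=x_{1:t}$. For $t=0$ the latter means the law of $X_1$. The paths $X^{(n)}$ are i.i.d.\ with law $\mu$, and $\mu^N=\frac1N\sum_{n\le N}\delta_{X^{(n)}}$. We set $\cN_\sigma=\cN(0,\sigma^2I_{dT})$, and $\varphi_\sigma$ is the density of $\cN(0,\sigma^2I_d)$.

Constants $c,C$ and those hidden in $\lesssim,\gtrsim,\asymp$ depend only on $d,T,p$ and on the parameters of the class of laws under consideration. Finally, let $r(s)=1$ for $0\le s\le1$, and for $s\ge1$ let
\[
r(s)=\begin{cases}\sqrt{\log(es)/s},&(d,p)=(2,1),\\ s^{-p/b},&\text{otherwise.}\end{cases}
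\]
The function $g(s)=s\,r(s)$ is increasing and concave, and $g(s)\ge\min\{s,\sqrt s\}$. The function $r$ is non-increasing, and $r(s/C)\le Cr(s)$ for $C\ge1$.

\section{Main results}\label{sec:main}

\begin{definition}[Adapted Wasserstein distance]
A coupling $(X,Y)$ of $\mu,\nu\in\cP_p(\R^{dT})$ is \textit{bi-causal} if, for all $t<T$, the law of $(X_{t+1},Y_{t+1})$ given $(X_{1:t},Y_{1:t})$ couples $\mu_{X_{1:t}}$ and $\nu_{Y_{1:t}}$. The metric $\AW_p(\mu,\nu)$ is the infimum of $\E[\|X-Y\|^p]^{1/p}$ over bi-causal couplings.
\end{definition}

\begin{definition}[Classes and risk]
Fix $L,A>0$. A law $\mu$ has \textit{$L$-Lipschitz kernels} if the maps $x_{1:t}\mapsto\mu_{x_{1:t}}$, $1\le t<T$, have versions that are $L$-Lipschitz from $\R^{dt}$ to $(\cP_p(\R^d),\W_p)$. For $p<q<\infty$, let $\cC_q$ be the set of such laws with $M_q(\mu)\le A$. Let $\cC_\infty$ be the set of such laws supported in $[0,1]^{dT}$. The \textit{risk} of an estimator $\hat\nu$ is
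\[
\cR_q(\hat\nu)=\sup_{\mu\in\cC_q}\E\big[\AW_p^p(\mu,\hat\nu)\big]^{1/p}.
\]
\end{definition}

The rates are described by the following exponents. For $a\in\{0,k\}$ put
\[
\theta_a=\frac{p(q+a)}{q-p},\qquad b_a=\max\{d,2p,\theta_a\},\qquad
\kappa_a=\one_{\{\theta_a=b\}}+\one_{\{(d,p)=(2,1),\ \theta_a\le b\}},
\]
with $\theta_a=p$ if $q=\infty$. Let $\Psi_a(n)=1$ for $n<1$, and for $n,N\ge1$ let
\[
\Psi_a(n)=\Big(\frac{\log^{\kappa_a}(en)}{n}\Big)^{1/b_a},\qquad
\rho_a(N)=1\wedge\Big(\frac{\log^{\kappa_a}(eN)}{N}\Big)^{1/(k+b_a)}.
\]
Since $N^{b_a/(k+b_a)}\le N\rho_a(N)^k\le N$, we have
\begin{equation}\label{eq:balance}
\Psi_a\big(N\rho_a(N)^k\big)\asymp\rho_a(N).
\end{equation}

\subsection{Smoothed empirical measures}

The \SE{} of $\mu$ with bandwidth $\sigma>0$ is $\mu^N*\cN_\sigma$.

\begin{theorem}\label{thm:S}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $q\in(p,\infty]$. For all $N\in\N$ and $\sigma\in(0,1]$,
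\[
\cR_q(\mu^N*\cN_\sigma)\asymp\sigma+\Psi_k(N\sigma^k).
\]
Hence the best rate of \SE{} is $\rho_k(N)$, and $\sigma=\rho_k(N)$ attains it.
\item Let $\mu$ have $L$-Lipschitz kernels and $\int e^{\gamma\|x\|^{2p}}\mu(dx)\le\mathcal E$ for some $\gamma>0$. There are $c,C>0$, depending only on $d,T,p,L,\gamma,\mathcal E$, such that for all $N\in\N$, $\sigma\in(0,1]$ and $x>0$,
\[
\sP\Big(\AW_p^p(\mu,\mu^N*\cN_\sigma)\ge x+C\big(\sigma^p+r(N\sigma^k)\big)\Big)\le e^{-cNx^2}.
\]
\item If $\sigma_N\to0$ and $N\sigma_N^{k}\to\infty$, then $\AW_p(\mu,\mu^N*\cN_{\sigma_N})\to0$ almost surely for every $\mu\in\cP_p(\R^{dT})$. If either condition fails, then convergence in probability fails for some $\mu\in\cC_\infty$.
\end{enumerate}
\end{theorem}

To handle heavy tails, we let the bandwidth grow with the position:
\[
\check\mu^N_\sigma=\frac1N\sum_{n=1}^N\bigotimes_{t=1}^T\cN\big(X^{(n)}_t,\varsigma(X_t^{(n)})^2I_d\big),\qquad
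\varsigma(x)=\sigma(1+|x|)\log^2(e+|x|).
\]

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $q\in(p,\infty]$. For all $N\in\N$,
\[
\inf_{\hat\nu}\cR_q(\hat\nu)\asymp\cR_q\big(\check\mu^N_{\rho_0(N)}\big)\asymp\rho_0(N),
\]
where $\hat\nu$ ranges over all, possibly randomized, estimators based on $N$ paths.
\end{theorem}

\begin{remark}
Apart from the logarithm, the minimax rate is $N^{-1/D}$ with
\[
D=d(T-1)+\max\Big\{d,\ 2p,\ \frac{pq}{q-p}\Big\}.
\]
The two theorems show that \SE{} are minimax optimal if and only if $\theta_k<b$, that is, $q>p(k+b)/(b-p)$. For $p=1$ this reads $q>T+1$ if $d=1$, and $q>dT/(d-1)$ if $d\ge2$.
\end{remark}

\subsection{Adapted smoothed empirical measures}

\begin{definition}[\cite{Hou24}]
Let $\Delta\in(0,1]$, $\sigma\in[0,1]$, $M\in\N$ and $\zeta^1,\dots,\zeta^M\in[0,\Delta]^{dT}$. Let $\Pi_\Delta$ send each cube $\Delta(z+[0,1)^{dT})$, $z\in\mathbb Z^{dT}$, to its center. With $\varepsilon^{(n,m)}\sim\cN_1$ i.i.d.\ and independent of the paths, the \ASE{} of $\mu$ is
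\[
\tilde\mu^{N,M}=\frac1{NM}\sum_{m=1}^M\sum_{n=1}^N\delta_{\Pi_\Delta(X^{(n)}+\sigma\varepsilon^{(n,m)})+\zeta^m}.
\]
\end{definition}

\begin{theorem}\label{thm:AS}
For $q\in(p,\infty]$, uniformly in $N,M,\Delta,\sigma$ and the shifts,
\[
\cR_q(\tilde\mu^{N,M})\lesssim\sigma+\Delta+\Psi_k(N\Delta^k).
\]
If $p=1$ and $\mu$ is as in Theorem~\ref{thm:S}(ii), then for all $x>0$,
\[
\sP\Big(\AW_1(\mu,\tilde\mu^{N,M})\ge x+C\big(\sigma+\Delta+r(N\Delta^k)\big)\Big)\le e^{-cNx^2}.
\]
If $\sigma_N,\Delta_N\to0$ and $N\Delta_N^k\to\infty$, then $\AW_p(\mu,\tilde\mu^{N,M_N})\to0$ almost surely, for every $\mu\in\cP_p(\R^{dT})$ and every sequence $M_N$.
\end{theorem}

The corresponding theorem of \cite{Hou24} needs distinct shifts, Lipschitz kernels of $\mu*\cN_\sigma$ for all $\sigma\le1$, and uniform conditional exponential moments. Its deviation bound carries a factor $M$. Here the shifts may all vanish, and $\sigma=0$ then gives \AEm.

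\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & $d=1$ & $d=2$ & $d\ge3$\\
\midrule
\SE{} \cite{Hou24} & $N^{-1/(T+2)}$ & $N^{-1/(2T+2)}$ & $N^{-1/(dT+2)}$\\
\ASE{} \cite{Hou24} & $N^{-1/(2T)}$ & $N^{-1/(3T)}$ & $N^{-1/(dT)}$\\
\AEm{} \cite{BBBW22} & $N^{-1/(T+1)}$ & $N^{-1/(2T)}\log N$ & $N^{-1/(dT)}$\\
All three, this paper & $N^{-1/(T+1)}$ & $(\log N/N)^{1/(2T)}$ & $N^{-1/(dT)}$\\
\bottomrule
\end{tabular}
\caption{Mean rates for $p=1$ and compact support. The last row is the minimax rate.}
\label{tab}
\end{table}

\section{Comparing $\AW_p$ with kernel errors}\label{sec:kernel}

Let $\lambda\in\cP_p(\R^{dT})$ have kernels $\lambda_{x_{1:t}}$ that are $L_t$-Lipschitz on $\R^{dt}$, and put $L_0=0$. For $\nu\in\cP_p(\R^{dT})$ and $0\le t<T$ define
\[
e_t(\lambda,\nu)=\Big(\int\W_p^p(\lambda_{y_{1:t}},\nu_{y_{1:t}})\,\nu(dy)\Big)^{1/p},\qquad \Gamma_t=\prod_{s=t+1}^{T-1}(1+L_s).
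\]
The first inequality below is \cite[Lemma~3.1]{BBBW22}, for general $p$ and with explicit constants.

\begin{lemma}\label{lem:kernel}
We have $\AW_p(\lambda,\nu)\le\sum_{t<T}\Gamma_t\,e_t(\lambda,\nu)$ and $e_t(\lambda,\nu)\le(1+L_t)\AW_p(\lambda,\nu)$. Moreover, $\nu\mapsto e_t(\lambda,\nu)^p$ is convex.
\end{lemma}

\begin{proof}
Build a bi-causal coupling $(X,Y)$ by concatenating measurably chosen optimal couplings of $\lambda_{x_{1:t}}$ and $\nu_{y_{1:t}}$. Let $u_t=\E[\|X_{1:t}-Y_{1:t}\|^p]^{1/p}$. Minkowski's inequality gives $u_{t+1}\le(1+L_t)u_t+e_t$, and the first bound follows. For any bi-causal coupling,
\[
\W_p(\lambda_{Y_{1:t}},\nu_{Y_{1:t}})\le L_t\|X_{1:t}-Y_{1:t}\|+\E\big[|X_{t+1}-Y_{t+1}|^p\,\big|\,X_{1:t},Y_{1:t}\big]^{1/p}.
\]
Taking $L^p$-norms gives the second bound. If $\nu=\sum_mc_m\nu^m$ is a convex combination, then $\nu_y=\sum_mc_m\frac{d\nu^m_{1:t}}{d\nu_{1:t}}(y)\,\nu^m_y$. So the last claim follows from convexity of $\W_p^p(\lambda_y,\cdot)$.
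\end{proof}

\section{Transport costs in $\R^d$}\label{sec:match}

\subsection{A cost for unequal masses}

Let $\alpha,\beta$ be finite measures on $\R^d$ with finite $p$-th moments. If $|\alpha|=|\beta|$, let $\cT(\alpha,\beta)$ be their optimal transport cost for $|x-y|^p$. For arbitrary masses put
\[
\cU(\alpha,\beta)=\inf_\pi\Big\{\int|x-y|^p\,d\pi+2^{1-p}M_p(\alpha-\pi_1)+2^{1-p}M_p(\beta-\pi_2)\Big\},
\]
where $\pi\ge0$ has marginals $\pi_1\le\alpha$ and $\pi_2\le\beta$. The functional $\cU$ is symmetric, positively homogeneous and countably subadditive in the pair $(\alpha,\beta)$.

\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $|\alpha|=|\beta|$, then $\cU(\alpha,\beta)\le\cT(\alpha,\beta)\le4^{p-1}\cU(\alpha,\beta)$.
\item $\cU(\alpha,\beta)\le\cT(\alpha+|\beta|\delta_0,\beta+|\alpha|\delta_0)$.
\item $|\cU(\alpha+\alpha',\beta+\beta')-\cU(\alpha,\beta)|\le M_p(\alpha')+M_p(\beta')$ for $\alpha',\beta'\ge0$.
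\end{enumerate}
\end{lemma}

\begin{proof}
For (i), complete $\pi$ by any coupling of the two remainders and use $|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$. For (ii), keep the part of a plan that goes from $\alpha$ to $\beta$. For (iii), by symmetry it suffices to treat $\beta'=0$. The upper estimate is subadditivity. Conversely, let $\pi$ be admissible for $(\alpha+\alpha',\beta)$ and put $\pi'=\frac{d\alpha'}{d(\alpha+\alpha')}(x)\,\pi$, so that $\pi'_1\le\alpha'$. Then $\pi-\pi'$ is admissible for $(\alpha,\beta)$. Its cost exceeds that of $\pi$ by at most
\[
\int\big(2^{1-p}|y|^p-|x-y|^p\big)\,d\pi'\le\int|x|^p\,d\pi'\le M_p(\alpha').\qedhere
\]
\end{proof}

\subsection{Weighted empirical measures}

\begin{theorem}\label{thm:match}
Let $(a_n,V_n)_{n\le N}$ be independent pairs in $[0,1]\times\R^d$, with $|V_n|<R_0$ whenever $a_n>0$. Put $\alpha=\sum_na_n\delta_{V_n}$, $\beta=\E\alpha$ and $s=|\beta|$. Then
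\[
\E\,\cU(\alpha,\beta)\le C_{d,p}\,R_0^p\,g(s).
\]
In particular, if $d=2p>2$, the empirical measure $\eta^n$ of any law $\eta$ on $[0,1]^d$ satisfies $\E\W_p^p(\eta,\eta^n)\lesssim n^{-1/2}$.
\end{theorem}

The usual dyadic argument pays $\sqrt s$ at each scale when $d=2p$. For $p>1$, a long move can be replaced by many cheap short moves wherever $\beta$ has mass. Step~4 below uses this on the dual side.

\begin{proof}
The last claim follows from the first by Lemma~\ref{lem:U}(i). By scaling, take $R_0=1/2$, so that the measures live on $Q_0=[-\frac12,\frac12)^d$. For $s\le1$ choose $\pi=0$. Now let $s>1$ and $\xi=\alpha-\beta$. By independence,
\begin{equation}\label{eq:var}
\E\Big|\int f\,d\xi\Big|^2\le\int|f|^2\,d\beta,\qquad \E|\xi(Q)|\le\min\big\{2\beta(Q),\sqrt{\beta(Q)}\big\}.
\end{equation}
We bound the right-hand side of Lemma~\ref{lem:U}(ii) by Kantorovich duality.

\textit{Step 1: the case $(d,p)=(2,1)$.} We follow \cite{BL21}. We must bound $\sup\int f\,d\xi$ over $1$-Lipschitz $f$ with $f(0)=0$. Multiply $f$ by a fixed Lipschitz cutoff that equals $1$ on $Q_0$ and vanishes for $|x|\ge2$, and extend the product $2\pi$-periodically. Parseval's identity gives $\sum_{z\in\mathbb Z^2}(1+|z|^2)|\hat f(z)|^2\lesssim1$. Convolution with $\varphi_\tau$ changes $f$ uniformly by $O(\tau)$. By Cauchy--Schwarz,
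\[
\int f\,d\xi\lesssim\tau(|\alpha|+s)+\Big(\sum_{z\in\mathbb Z^2}\frac{e^{-\tau^2|z|^2}}{1+|z|^2}\Big|\int e^{iz\cdot x}\,\xi(dx)\Big|^2\Big)^{1/2}.
\]
For $\tau=s^{-1/2}$, the right-hand side has mean $\lesssim\sqrt{s\log(es)}$ by \eqref{eq:var}.

\textit{Step 2: regularizing the potentials.} All cubes below are half-open dyadic subcubes of $Q_0$. A cube $Q$ has side $\ell_Q$ and parent $\hat Q$. Let $f_0,f_1$ be bounded continuous functions with $f_0(x)-f_1(y)\le|x-y|^p$. For $x\ne y$ put $\varrho(x,y)=2^{p-1}\operatorname{diam}(Q)^p$, where $Q$ is the smallest cube containing both points. This defines an ultrametric on $Q_0$. Let
\[
f(x)=\sup_{z\in Q_0}\{f_0(z)-\varrho(z,x)\},\qquad G=f_1-f.
\]
Then $f\ge f_0$, and $f$ is $1$-Lipschitz for $\varrho$, hence Borel. Also
\[
f(x)-f_1(y)\le\sup_z\big\{|z-y|^p-2^{p-1}|z-x|^p\big\}\le2^{p-1}|x-y|^p.
\]
Therefore
\begin{equation}\label{eq:osc}
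G\ge0,\qquad\operatorname{osc}_Qf\lesssim\ell_Q^p,\qquad|f(x)-f(y)|\le2^{p-1}|x-y|^p+G(x)+G(y).
\end{equation}
The dual value of $(f_0,f_1)$ is at most $\int(f-f(0))\,d\xi-\int G\,d\beta$. Let $f_Q$ be the Lebesgue average of $f$ on $Q$. These averages converge uniformly to $f$, so the dual value is at most
\begin{equation}\label{eq:haar}
C|\xi(Q_0)|+\sum_{Q\ne Q_0}|f_Q-f_{\hat Q}|\,|\xi(Q)|-\int G\,d\beta .
\end{equation}
It remains to bound \eqref{eq:haar} by a random variable that does not depend on $(f,G)$ and has mean $\lesssim g(s)$. The first term has mean $\lesssim\sqrt s$.

\textit{Step 3: the case $d\ne2p$.} Drop the last term and use $|f_Q-f_{\hat Q}|\lesssim\ell_Q^p$. By \eqref{eq:var} and Cauchy--Schwarz, the resulting sum has mean
\[
\lesssim\sum_{i\ge1}2^{-ip}\min\{s,\sqrt{2^{id}s}\}\lesssim g(s).
\]

\textit{Step 4: the case $d=2p\ge3$.} Put $n_Q=s|Q|$, so that $\ell_Q^p=\sqrt{|Q|}=\sqrt{n_Q/s}$. Let $K\ge1$ be chosen below; implicit constants in this step do not depend on it. Call $Q$ \textit{heavy} if $n_Q\ge1$ and $\beta(Q)\ge Kn_Q^{3/4}$. Let $\cS$ be the finite family of heavy cubes all of whose ancestors are heavy. The maximal cubes outside $\cS$ form a finite partition $\cL$ of $Q_0$. We split the sum in \eqref{eq:haar} into three parts. In the first two we use $|f_Q-f_{\hat Q}|\lesssim\ell_Q^p$.

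(a) \textit{Cubes strictly inside some $P\in\cL$.} By \eqref{eq:var}, $\E|\xi(Q)|\le2\min\{\beta(Q),\beta(Q)^{2/3}\}$. By H\"older's inequality, the cubes $i$ generations below $P$ satisfy $\sum\beta(Q)^{2/3}\le2^{id/3}\beta(P)^{2/3}$. Hence
\[
\sum_{Q\subsetneq P}\ell_Q^p\,\E|\xi(Q)|\lesssim\sqrt{|P|}\,\min\{\beta(P),\beta(P)^{2/3}\}\le\frac{\beta(P)}{\sqrt s}+K^{2/3}\sqrt s\,|P|,
\]
where the last step uses that $P$ is not heavy. The sum over $P$ is $\lesssim K^{2/3}\sqrt s$.

(b) \textit{Large fluctuations.} Every remaining $Q$ is a child of some $R\in\cS$. Write
\[
|\xi(Q)|=\big(|\xi(Q)|-n_R^{3/5}\big)_++\min\big\{|\xi(Q)|,n_R^{3/5}\big\}.
\]
By \eqref{eq:var}, the first summand has mean at most $\beta(Q)n_R^{-3/5}$. These summands thus contribute in mean
\[
\lesssim s^{-1/2}\sum_{R\in\cS}\beta(R)\,n_R^{-1/10}\lesssim\sqrt s,
\]
because each generation has $\beta$-mass at most $s$, and $n_R\ge1$ varies geometrically with the generation.

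(c) \textit{The main part.} Put $\chi_R=\sum_{\hat Q=R}\min\{|\xi(Q)|,n_R^{3/5}\}$ for $R\in\cS$. We are left with
\[
\Sigma=\sum_{R\in\cS}\chi_R\max_{\hat Q=R}|f_Q-f_R|,
\]
and may assume $\cS\ne\emptyset$. For $P\in\cL$ let $\omega_P=\ell_P^p+\inf_{\hat P}G$. If $P,P'\in\cL$ touch, apply \eqref{eq:osc} to $\hat P$, to $\hat P'$, and to points $x\in\hat P$, $y\in\hat P'$. This gives $|f_P-f_{P'}|\lesssim\omega_P+\omega_{P'}$. So the step function $u=\sum_{P\in\cL}f_P\one_P$ has total variation
\[
|Du|(\operatorname{int}R)\lesssim\sum_{P\in\cL,\,P\subset R}\ell_P^{d-1}\omega_P,\qquad R\in\cS .
\]
The functions $u$ and $f$ have the same averages on $R$ and on its children $Q$. The Poincar\'e inequality $\int_R|u-u_R|\lesssim\ell_R\,|Du|(\operatorname{int}R)$ therefore gives $|f_Q-f_R|\lesssim\ell_R^{1-d}|Du|(\operatorname{int}R)$. Consequently
\begin{equation}\label{eq:flow}
\Sigma\lesssim\sum_{P\in\cL}\phi_P\Big(\ell_P^p+\inf_{\hat P}G\Big),\qquad
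\phi_P=\sum_{R\supsetneq P}\Big(\frac{\ell_P}{\ell_R}\Big)^{d-1}\chi_R.
\end{equation}

Since $\chi_R\le2^dn_R^{3/5}$ and $d-1>3d/5$, we always have $\phi_P\lesssim n_{\hat P}^{3/5}$. As $\hat P$ is heavy, $\inf_{\hat P}G\le K^{-1}n_{\hat P}^{-3/4}\int_{\hat P}G\,d\beta$. Thus
\[
\sum_{P\in\cL}\phi_P\inf_{\hat P}G\lesssim\frac1K\sum_{R\in\cS}n_R^{-3/20}\int_RG\,d\beta\lesssim\frac1K\int G\,d\beta .
\]
We fix $K=K(d)$ so large that this part of \eqref{eq:flow} is absorbed by the last term of \eqref{eq:haar}.

For the other part, let $\beta^*(x)=\sup_{Q\ni x}\beta(Q)/|Q|$ be the dyadic maximal function. For $x\in P\subset R$ we have $\E\chi_R\lesssim\sqrt{\beta(R)}\le\ell_R^{d/2}\sqrt{\beta^*(x)}$. Since $d-1>d/2$, it follows that $\ell_P^p\,\E\phi_P\lesssim|P|\inf_P\sqrt{\beta^*}$. The set $\{\beta^*>v^2\}$ is a disjoint union of cubes with $\beta(Q)>v^2|Q|$, so its volume is at most $s/v^2$. Hence
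\[
\E\sum_{P\in\cL}\ell_P^p\phi_P\lesssim\int_{Q_0}\sqrt{\beta^*}\,dx\le\int_0^\infty\min\{1,s/v^2\}\,dv=2\sqrt s .
\]
This completes the proof.
\end{proof}

\section{Bandwidth effect and fluctuations}\label{sec:scheme}

Let $\mu\in\cP_p(\R^{dT})$, and let $\varepsilon^{(n)}\sim\cN_1$ be i.i.d.\ and independent of the paths.

\begin{definition}[Smoothing scheme]
A \textit{smoothing scheme} is a random measure $\nu=\frac1N\sum_{n\le N}K^n$, where $K^n=K_1^n\otimes\dots\otimes K_T^n$ and
\[
K_t^n(dy)=\psi_t(X_t^{(n)},\varepsilon^{(n)},y)\,\Lambda_t(dy)\in\cP_p(\R^d)
\]
for deterministic Borel functions $\psi_t$ and deterministic $\sigma$-finite measures $\Lambda_t$. Its \textit{displacement} $B$ is defined by $B^p=\frac1N\sum_n\int\|y-X^{(n)}\|^p\,K^n(dy)$.
\end{definition}

Fix $0\le t<T$. Write $U_n=X^{(n)}_{1:t}$, $V_n=X^{(n)}_{t+1}$, $\Lambda=\Lambda_1\otimes\dots\otimes\Lambda_t$ and $a_n(y)=\prod_{s\le t}\psi_s(X_s^{(n)},\varepsilon^{(n)},y_s)$. Then $\int a_n\,d\Lambda=1$. For $t=0$ we take $a_n=1$ and let $\Lambda$ be a unit point mass. Define the \textit{fluctuation}
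\[
Z_t=\frac1N\int\cU\Big(\sum_na_n(y)\delta_{V_n},\ \sum_na_n(y)\mu_{U_n}\Big)\,\Lambda(dy).
\]
By Lemma~\ref{lem:U}(iii), deleting the $n$-th term from both sums changes $Z_t$ by at most
\begin{equation}\label{eq:delete}
h_{t,n}/N,\qquad\text{where } h_{t,n}=|V_n|^p+M_p(\mu_{U_n}).
\end{equation}
This bound does not involve the bandwidth.

\begin{lemma}\label{lem:split}
Let $\lambda$ be as in Section~\ref{sec:kernel}, and put $D_t^p=\frac1N\sum_n\W_p^p(\mu_{U_n},\lambda_{U_n})$. Then
\[
Z_t^{1/p}-(1+L_t)B-D_t\le e_t(\lambda,\nu)\le4Z_t^{1/p}+(1+L_t)B+D_t .
\]
\end{lemma}

\begin{proof}
The marginal $\nu_{1:t}$ has $\Lambda$-density $\frac1N\sum_na_n$. With $\bar a_n=a_n(y)/\sum_{n'}a_{n'}(y)$, consider the five kernels
\[
\nu_y=\sum_n\bar a_nK_{t+1}^n,\qquad\sum_n\bar a_n\delta_{V_n},\qquad\sum_n\bar a_n\mu_{U_n},\qquad\sum_n\bar a_n\lambda_{U_n},\qquad\lambda_y,
\]
in the metric $(\int\W_p^p\,d\nu_{1:t})^{1/p}$. Integration against $\nu_{1:t}$ cancels the denominator of $\bar a_n$. By joint convexity of $\W_p^p$, the first, third and fourth consecutive distances are at most $B$, $D_t$ and $L_tB$. The second lies between $Z_t^{1/p}$ and $4Z_t^{1/p}$ by Lemma~\ref{lem:U}(i).
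\end{proof}

Let $J_n$ be the integer $j\ge0$ with $2^j\le1+\|X^{(n)}\|+\|\varepsilon^{(n)}\|<2^{j+1}$, and put $w_j=\sP(J_1=j)$.

\begin{lemma}\label{lem:fluct}
Suppose that for all $s,j$ there is a deterministic $F_{s,j}$ with $\psi_s(X_s^{(1)},\varepsilon^{(1)},\cdot)\le F_{s,j}$ on $\{J_1=j\}$ and $\int F_{s,j}\,d\Lambda_s\le m_j$, where $m_j\ge1$. Then
\[
\E Z_t\lesssim\sum_{j\ge0}2^{jp}w_j\,r\big(Nw_j/m_j^{T-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be generated by all $U_n$ and $\varepsilon^{(n)}$. Given $\mathcal G$, the weights $a_n(y)$ are known, and the $V_n$ are independent with laws $\mu_{U_n}$. Put
\[
\alpha_j^y=\sum_na_n(y)\one_{\{J_n=j\}}\delta_{V_n},\qquad\beta_j^y=\E[\alpha_j^y\mid\mathcal G].
\]
Then $\sum_j\beta_j^y=\sum_na_n(y)\mu_{U_n}$, so $NZ_t\le\sum_j\int\cU(\alpha_j^y,\beta_j^y)\,\Lambda(dy)$.

Fix $j$ with $w_j>0$. Let $F(y)=\prod_{s\le t}F_{s,j}(y_s)$ and $m=\int F\,d\Lambda\le m_j^{T-1}$. Where $F(y)=0$, both measures vanish. Elsewhere we apply Theorem~\ref{thm:match} to $\alpha_j^y/F(y)$, conditionally on $\mathcal G$. Since $\E\int|\beta_j^y|\,\Lambda(dy)=Nw_j$, Jensen's inequality for $\sP\otimes(F\Lambda/m)$ yields
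\[
\E\int\cU(\alpha_j^y,\beta_j^y)\,\Lambda(dy)\lesssim2^{jp}\,\E\int F(y)\,g\Big(\frac{|\beta_j^y|}{F(y)}\Big)\Lambda(dy)\le2^{jp}m\,g\Big(\frac{Nw_j}{m}\Big).
\]
The last expression equals $2^{jp}Nw_j\,r(Nw_j/m)$, and $r$ is non-increasing.
\end{proof}

We will meet this bound in the form
\[
S_a(n,w)=\sum_{j\ge0}2^{jp}w_j\,r\big(nw_j2^{-ja}\big).
\]
Lemma~\ref{lem:sum} shows that its largest value under a $q$-th moment bound has order $\Psi_a(n)^p$.

\section{Convergence of the estimators}\label{sec:upper}

We treat \SE{} and \ASE{} together. Let $\hat\nu$ be either estimator, with $\tau=\sigma$ for \SE{} and $\tau=\Delta$ for \ASE.

\SE{} is a smoothing scheme with Lebesgue measures $\Lambda_t$ and $B=\sigma M_p(\cN_1)^{1/p}$. Factorizing over coordinates gives
\begin{equation}\label{eq:envelope}
\int_{\R^d}\sup_{x\in[-R,R]^d}\varphi_\sigma(y-x)\,dy\le(1+R/\sigma)^d ,
\end{equation}
so Lemma~\ref{lem:fluct} applies with $m_j\lesssim(2^j/\sigma)^d$.

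\ASE{} is the average of $M$ smoothing schemes, one for each copy. In these, $\Lambda_t$ is the counting measure of a shifted grid, and we can take for $F_{t,j}$ the indicator of a ball of radius $C2^j$. So $m_j\lesssim(2^j/\Delta)^d$. For \ASE, let $Z_t$ and $B^p$ denote the averages over the $M$ schemes. Then
\begin{equation}\label{eq:BAS}
B^p\lesssim\Delta^p+\sigma^p\,\Xi,\qquad\Xi=\frac1{NM}\sum_{n,m}\|\varepsilon^{(n,m)}\|^p .
\end{equation}
The upper bound of Lemma~\ref{lem:split} remains true for the average, by convexity of $e_t^p$ and Minkowski's inequality.

In both cases we obtain
\begin{equation}\label{eq:master}
\AW_p(\lambda,\hat\nu)\le\sum_{t<T}\Gamma_t\big(4Z_t^{1/p}+(1+L_t)B+D_t\big),\qquad\E Z_t\lesssim S_k(N\tau^k,w).
\end{equation}
If $\mu$ has $L$-Lipschitz kernels, we take $\lambda=\mu$. Then $D_t=0$ and
\begin{equation}\label{eq:masterlip}
\AW_p^p(\mu,\hat\nu)\lesssim B^p+\sum_{t<T}Z_t .
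\end{equation}

\subsection{Mean convergence}

\begin{proof}[Proof of the upper bounds on the risk in Theorems~\ref{thm:S}, \ref{thm:minimax} and~\ref{thm:AS}]
We may assume $q<\infty$. Indeed, $\cC_\infty\subset\cC_q$ for a suitable $A$, and the rates for $q$ and $\infty$ agree once $\theta_k<b$. For $\mu\in\cC_q$ we have $\sum_j2^{jq}w_j\lesssim1$. The bounds for \SE{} and \ASE{} now follow from \eqref{eq:BAS}--\eqref{eq:masterlip} and Lemma~\ref{lem:sum}(i).

The measure $\check\mu_\sigma^N$, $\sigma\le1$, is also a smoothing scheme, so it satisfies \eqref{eq:masterlip}. Since $q>p$, we have $\E B^p\lesssim\sigma^p$. On the shell $2^i\le1+|x|<2^{i+1}$ we have $cs_i\le\varsigma(x)\le s_i$ with $s_i=C\sigma2^i(1+i)^2$, and hence $\varphi_{\varsigma(x)}\lesssim\varphi_{s_i}$. By \eqref{eq:envelope}, Lemma~\ref{lem:fluct} applies with
\[
m_j\lesssim\sum_{i\le j}\big(1+\sigma^{-1}(1+i)^{-2}\big)^d\lesssim j+\sigma^{-d}.
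\]
Let $j_*=\frac p{q-p}\log_2(1/\sigma)$. For $j\le j_*$ we get $m_j\lesssim\sigma^{-d}$, while $\sum_{j>j_*}2^{jp}w_j\lesssim\sigma^p$. Hence $\E Z_t\lesssim S_0(N\sigma^k,w)+\sigma^p$, and $\cR_q(\check\mu^N_\sigma)\lesssim\sigma+\Psi_0(N\sigma^k)$. We conclude by \eqref{eq:balance}.
\end{proof}

\subsection{Deviation}

\begin{proof}[Proof of the deviation bounds in Theorems~\ref{thm:S} and~\ref{thm:AS}]
Let $\omega_n$ consist of $X^{(n)}$ and the noise attached to it. For \SE, put $F=\sum_tZ_t$ and $h(\omega_n)=\sum_th_{t,n}$. For \ASE{} with $p=1$, add $\sigma\Xi$ to $F$ and $\frac1M\sum_m\|\varepsilon^{(n,m)}\|$ to $h(\omega_n)$. By \eqref{eq:delete}, replacing $\omega_n$ by $\omega_n'$ changes $F$ by at most $(h(\omega_n)+h(\omega_n'))/N$. Since $M_p(\mu_{U_n})=\E[|V_n|^p\mid U_n]$, Jensen's inequality gives $\E e^{ch(\omega_n)^2}\le C$, uniformly in $M$.

We now argue as in the sub-Gaussian form of McDiarmid's inequality \cite{Kon14}. The increments $d_n$ of the Doob martingale of $F$ satisfy $N|d_n|\le h(\omega_n)+\E h(\omega_n)$. They are conditionally centered, so $\E[e^{ud_n}\mid\omega_1,\dots,\omega_{n-1}]\le e^{Cu^2/N^2}$ for all $u\in\R$. Chernoff's bound gives $\sP(F\ge\E F+x)\le e^{-cNx^2}$. Finally, choose $q<\infty$ with $\theta_k<b$. The exponential moment bounds $M_q(\mu)$, so $\E Z_t\lesssim\Psi_k(N\tau^k)^p=r(N\tau^k)$. Both claims follow from \eqref{eq:BAS} and \eqref{eq:masterlip}.
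\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of almost sure convergence in Theorems~\ref{thm:S} and~\ref{thm:AS}]
Let $\mu\in\cP_p(\R^{dT})$. We have $B\to0$ almost surely. For \ASE{} this uses that $\Xi$ has fourth central moment $O(N^{-2})$, and so stays bounded by Borel--Cantelli.

Next we show $Z_t\to0$ almost surely. Since $\sum_j2^{jp}w_j<\infty$ and $N\tau_N^k\to\infty$, dominated convergence in \eqref{eq:master} gives $\E Z_t\to0$. Define $Z_t^R$ like $Z_t$, keeping only the terms with $h_{t,n}\le R$. It has bounded differences $2R/N$. By McDiarmid's inequality and Borel--Cantelli, $Z_t^R-\E Z_t^R\to0$ almost surely. Moreover $|Z_t-Z_t^R|\le\frac1N\sum_nh_{t,n}\one_{\{h_{t,n}>R\}}$. The law of large numbers gives
\[
\limsup_{N}Z_t\le2\,\E\big[h_{t,1}\one_{\{h_{t,1}>R\}}\big],
\]
which tends to $0$ as $R\to\infty$.

It remains to choose $\lambda$. We claim that $u\mapsto\mu_u$ can be approximated in $(\int\W_p^p\,d\mu_{1:t})^{1/p}$ by Lipschitz kernels with bounded $p$-th moments. By separability of $\cP_p(\R^d)$, it can be approximated by a kernel with finitely many values $\eta_i$, taken on disjoint Borel sets $A_i$. Choose compact sets $A_i'\subset A_i$ carrying almost all the mass. Take Lipschitz functions $\chi_i$ with values in $[0,1]$, disjoint supports, and $\chi_i=1$ on $A_i'$. If $W_i\sim\eta_i$, the law of $\sum_i\chi_i(u)W_i$ is a kernel as claimed.

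Fix $\epsilon>0$. Choose such kernels in the order $t=T-1,\dots,1$, with $\Gamma_t\,e_t(\lambda,\mu)\le\epsilon$. This is possible because $\Gamma_t$ depends only on the kernels already chosen. Give $\lambda$ the first marginal of $\mu$. The law of large numbers gives $D_t\to e_t(\lambda,\mu)$. By Lemma~\ref{lem:kernel} and \eqref{eq:master}, almost surely
\[
\limsup_N\AW_p(\mu,\hat\nu)\le\AW_p(\lambda,\mu)+\limsup_N\AW_p(\lambda,\hat\nu)\le2T\epsilon .\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

We again assume $q<\infty$. When $\theta_k<b$, the laws constructed below use only the scale $j=0$, and for small $\epsilon$ they are supported in $[0,1]^{dT}$. This covers $q=\infty$.

\subsection{Test laws}

For a compact $E\subset\R^d$ and a signed measure $\xi$ on $E$ of total mass zero, put
\[
\|\xi\|_E=\sup\Big\{\int f\,d\xi:\ |f(x)-f(y)|\le|x-y|^p\text{ for all }x,y\in E\Big\}.
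\]
This is a seminorm, and $\cT(\alpha,\beta)\ge\|\alpha-\beta\|_E$ for measures of equal mass on $E$. Below, $\mathbf e$ denotes the first coordinate vector.

\begin{lemma}\label{lem:test}
Let $s_j>0$ be given for $j$ in a finite set $\mathcal J\subset\{0,1,\dots\}$. There are laws $\eta_j$ on compact sets $E_j\subset[0,2^{j+1}]^d$, depending only on $j$ and $\lceil s_j/2\rceil$, with the following property. Let $Y_j$ be binomial with mean $s_j$. Let the $W_{j,i}\sim\eta_j$ be independent of each other and of $(Y_j)$. Then, for $E=\bigcup_jE_j$ and every $\mathcal I\subset\mathcal J$,
\[
\E\Big\|\sum_{j\in\mathcal I}\sum_{i\le Y_j}(\delta_{W_{j,i}}-\eta_j)\Big\|_E\gtrsim\sum_{j\in\mathcal I}2^{jp}g(s_j).
\]
\end{lemma}

\begin{proof}
For each $n\in\N$ there is a compact $E'\subset[0,1]^d$ whose uniform law $\upsilon$ satisfies, for i.i.d.\ $W_i\sim\upsilon$,
\begin{equation}\label{eq:base}
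\E\Big\|\sum_{i\le n}(\delta_{W_i}-\upsilon)\Big\|_{E'}\gtrsim g(n).
\end{equation}
For $(d,p)=(2,1)$ take the unit square. By \cite{AKT84}, the expected length of an optimal matching of two independent uniform $n$-samples is at least $c\sqrt{n\log n}$. The triangle inequality then gives \eqref{eq:base}, the case of bounded $n$ being trivial. In the other cases with $d\le2p$, take two points at distance $1$. The left-hand side is then $\E|\mathrm{Bin}(n,\frac12)-\frac n2|\gtrsim\sqrt n$. For $d>2p$, take a grid of $l^d$ points with spacing $1/l$, where $l=\lceil(2n)^{1/d}\rceil$. The test function $l^{-p}\one_{\{W_1,\dots,W_n\}}$ gives at least $l^{-p}n/2\gtrsim g(n)$.

Use this with $n=\lceil s_j/2\rceil$, and let $E_j,\eta_j$ be the images of $E',\upsilon$ under $v\mapsto2^j(\mathbf e+v/2)$. Put $\xi_j=\sum_{i\le Y_j}(\delta_{W_{j,i}}-\eta_j)$. For fixed $\upsilon$, the left-hand side of \eqref{eq:base} increases with the number of terms, by Jensen's inequality. By Paley--Zygmund, $\sP(Y_j\ge s_j/2)\ge\frac18\min\{1,s_j\}$. Hence $\E\|\xi_j\|_{E_j}\gtrsim2^{jp}g(s_j)$.

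Finally, take admissible test functions $f_j$ on $E_j$, shifted so that $|f_j|\le\operatorname{diam}(E_j)^p\lesssim2^{jp}$. For $i<j$ we have $\operatorname{dist}(E_i,E_j)\ge2^j/4$. So $c\sum_{j\in\mathcal I}f_j\one_{E_j}$ is admissible on $E$, and $\|\sum_{j\in\mathcal I}\xi_j\|_E\ge c\sum_{j\in\mathcal I}\|\xi_j\|_{E_j}$.
\end{proof}

\subsection{Smoothed empirical measures}

\begin{proof}[End of the proof of Theorem~\ref{thm:S}]
For $\mu=\delta_0$ the error equals $\sigma M_p(\cN_1)^{1/p}$. So $\cR_q(\mu^N*\cN_\sigma)\gtrsim\sigma$, and the condition $\sigma_N\to0$ in (iii) is necessary.

Let $w$ be a finitely supported probability vector with $\sum_j2^{jq}w_j\le2$. For $w_j>0$ put $l_j=\lceil2^j/\sigma\rceil^k$ and $s_j=Nw_j/l_j$, and take $\eta_j$ and $E$ from Lemma~\ref{lem:test}. Let $J\sim w$, let $W\sim\eta_J$ given $J$, and let $W'$ be uniform on $[0,1]^k$ and independent of $(J,W)$. For $\epsilon\le1/4$, let $\mu$ be the law of
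\[
X_{1:T-1}=2^J(\epsilon\mathbf e+\epsilon^2W'),\qquad X_T=\epsilon^2W .
\]
The first scalar coordinate $x^1$ lies in $\epsilon2^J[1,\frac54]$ and determines $J$. Let $\chi$ be $4$-Lipschitz, equal to $1$ on $[1,\frac54]$ and to $0$ outside $(\frac34,\frac32)$. Let $X_{t+1,j}$ have the law of $X_{t+1}$ given $J=j$. For $t\ge1$, the law of $\sum_j\chi(x^1/(\epsilon2^j))X_{t+1,j}$ is a version of $\mu_{x_{1:t}}$. It is $C\epsilon$-Lipschitz, since $|X_{t+1,j}|\lesssim\epsilon^22^j$ and at most one summand is non-zero at each point. Also $M_q(\mu)\lesssim\epsilon^q$. We fix a small constant $\epsilon$ such that $\mu\in\cC_q$.

Take $t=T-1$ in Section~\ref{sec:scheme}, and let $(J^{(n)},W^{(n)})$ be the variables that generate $X^{(n)}$. By Lemma~\ref{lem:U}(i),
\[
NZ_{T-1}\gtrsim\int\Big\|\sum_na_n(y)\big(\delta_{W^{(n)}}-\eta_{J^{(n)}}\big)\Big\|_E\,dy .
\]
Given all $U_n$, the summands are independent and centered. So the conditional mean of the seminorm, as a function of one weight, is convex and minimal at $0$. It therefore does not increase when the weights are replaced by smaller non-negative ones.

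Given $J=j$, the vector $X_{1:T-1}$ is uniform on a cube, and these cubes are disjoint. Split the $j$-th cube into $l_j$ equal subcubes $Q$. Their side lies in $[\epsilon^2\sigma/2,\sigma]$, so $a_n(y)\ge c|Q|^{-1}\one_{\{U_n\in Q\}}$ for $y\in Q$. The number of $U_n$ in $Q$ is binomial with mean $s_j$. Lemma~\ref{lem:test} with $\mathcal I=\{j\}$ gives
\[
\E Z_{T-1}\gtrsim\frac1N\sum_jl_j2^{jp}g(s_j)=\sum_j2^{jp}w_j\,r(s_j)\ge S_k(N\sigma^k,w).
\]
By Lemmas~\ref{lem:kernel} and~\ref{lem:split},
\begin{equation}\label{eq:lowerS}
S_k(N\sigma^k,w)\lesssim\E\,\AW_p^p(\mu,\mu^N*\cN_\sigma)+\sigma^p .
\end{equation}
Take $w$ from Lemma~\ref{lem:sum}(ii). Together with $\sigma\lesssim\cR_q(\mu^N*\cN_\sigma)$, this proves the lower bound in (i). The claim about the best bandwidth follows from \eqref{eq:balance}, as $\Psi_k$ is non-increasing up to a constant factor.

For (iii), suppose that $\sigma_N\to0$ and $N\sigma_N^k\le C_0$ along a subsequence. Take $w_0=1$. Then $s_0\le C_0$, so only finitely many laws $\mu$ arise, and one of them arises infinitely often. For this $\mu$, \eqref{eq:lowerS} gives $\limsup_N\E\,\AW_p^p\gtrsim r(C_0)>0$. The errors are bounded by a deterministic constant, so they do not tend to $0$ in probability.
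\end{proof}

\subsection{Arbitrary estimators}

We use kernels that are themselves empirical measures, and resample the atoms that the data have not revealed.

\begin{proof}[End of the proof of Theorem~\ref{thm:minimax}]
Let $h=\rho_0(N)$, $l=\lceil1/h\rceil$, $\mathbb G=\{\frac1l,\frac2l,\dots,1\}^k$ and $n=\lceil2N/l^k\rceil$. Since $Nh^k\ge1$, we have $n\asymp Nh^k$. Take $w$ from Lemma~\ref{lem:sum}(ii) for $a=0$ and this $n$. By Lemma~\ref{lem:sum} and \eqref{eq:balance},
\[
\sum_j2^{jp}g(nw_j)=nS_0(n,w)\asymp nh^p .
\]
Take $\eta_j$ and $E$ from Lemma~\ref{lem:test} with $s_j=nw_j$, and put $\eta=\sum_jw_j\eta_j$. Then $M_q(\eta)\lesssim1$.

\textit{Step 1: two samples are far apart.} Let $W_i,W_i'\sim\eta$ be i.i.d., and put $D=\|\sum_{i\le n}(\delta_{W_i}-\delta_{W_i'})\|_E$. We claim that
\begin{equation}\label{eq:D}
\E D\gtrsim nh^p,\qquad\E D^2\lesssim(\E D)^2 .
\end{equation}
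Let $j(i)$ be the index with $W_i\in E_{j(i)}$. By Jensen's inequality, both $\|\sum_i(\delta_{W_i}-\eta)\|_E$ and $\|\sum_i(\eta_{j(i)}-\eta)\|_E$ have mean at most $\E D$. So $2\E D\ge\E\|\sum_i(\delta_{W_i}-\eta_{j(i)})\|_E\gtrsim nh^p$ by Lemma~\ref{lem:test}. Moving one point from $x$ to $y$ changes $D$ by at most $|x-y|^p$. By the Efron--Stein inequality, and since $nw_j\ge1$ whenever $w_j>0$,
\[
\operatorname{Var}D\lesssim\sum_j4^{jp}nw_j\le\Big(\sum_j2^{jp}g(nw_j)\Big)^2\lesssim(\E D)^2 .
\]

\textit{Step 2: a family in $\cC_q$.} For $z\in E^{2n}$ put $\eta^z=\frac1{2n}\sum_i\delta_{z_i}$. Let $K\ge1$ be chosen below. Call $z$ \textit{good} if $\W_p(\eta^z,\eta)\le Kh$ and $M_q(\eta^z)\le K$. For $z\sim\eta^{\otimes2n}$, Lemma~\ref{lem:U}(i) and Theorem~\ref{thm:match}, applied on each $E_j$, give $\E\W_p^p(\eta^z,\eta)\lesssim h^p$. By Markov's inequality, $z$ fails to be good with probability at most $C/K$. Put $\bar\eta^z=\eta^z$ if $z$ is good, and $\bar\eta^z=\eta$ otherwise.

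For $\mathbf z=(z^u)_{u\in\mathbb G}$, let $\mu^{\mathbf z}$ be the law of $(\epsilon U,\epsilon^2V)$, where $U$ is uniform on $\mathbb G$ and $V\sim\bar\eta^{z^u}$ given $U=u$. All kernels but the last are constant. To extend the last one, take $W\sim\eta$ and variables $W^u\sim\bar\eta^{z^u}$, each optimally coupled with $W$. The law of
\[
W+\sum_{u\in\mathbb G}\big(1-2l\|x-u\|\big)_+(W^u-W)
\]
equals $\bar\eta^{z^u}$ at $x=u$. At most one summand is non-zero at each $x$, so this law is Lipschitz in $x$ with constant $4lKh\le8K$. After scaling, $\mu^{\mathbf z}$ has $8K\epsilon$-Lipschitz kernels and $M_q(\mu^{\mathbf z})\lesssim K\epsilon^q$. For small $\epsilon=\epsilon(K)$, every $\mu^{\mathbf z}$ lies in $\cC_q$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:sep}
\AW_p^p(\mu^{\mathbf z},\mu^{\mathbf y})\ge\Big(\frac{\epsilon^2}{1+L}\Big)^p\,\frac1{l^k}\sum_{u\in\mathbb G}\big\|\bar\eta^{z^u}-\bar\eta^{y^u}\big\|_E .
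\end{equation}

\textit{Step 3: two parameters with the same data.} Let the $z^u\sim\eta^{\otimes2n}$ be independent. Independently of them, let $\omega=(U_i,I_i,V_i')_{i\le N}$ have independent entries, with $U_i$ uniform on $\mathbb G$, $I_i$ uniform on $\{1,\dots,2n\}$ and $V_i'\sim\eta$. Put $V_i=z^{U_i}_{I_i}$ if $z^{U_i}$ is good, and $V_i=V_i'$ otherwise. Given $\mathbf z$, the data $\mathbf X(\mathbf z,\omega)=(\epsilon U_i,\epsilon^2V_i)_{i\le N}$ are i.i.d.\ with law $\mu^{\mathbf z}$.

Call $u$ \textit{rare} if at most $n$ of the $U_i$ equal $u$. By Markov's inequality this has probability at least $1/2$. For rare $u$, take the $n$ smallest indices outside $\{I_i:U_i=u\}$. Let $\tilde z^u$ be obtained from $z^u$ by replacing the entries at these indices with fresh independent draws from $\eta$. For other $u$ put $\tilde z^u=z^u$. Finally let
\[
y^u=\begin{cases}\tilde z^u,&\text{if $z^u$ and $\tilde z^u$ are both good,}\\ z^u,&\text{otherwise.}\end{cases}
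\]
Given $\omega$, the pairs $(z^u,\tilde z^u)$ are independent over $u$, and each pair is exchangeable. The condition ``both good'' is symmetric, so $(\mathbf y,\omega)$ has the same law as $(\mathbf z,\omega)$. Moreover $\mathbf X(\mathbf y,\omega)=\mathbf X(\mathbf z,\omega)$, because neither goodness nor any observed entry has changed. By the triangle inequality, every estimator therefore satisfies
\begin{equation}\label{eq:two}
2\,\cR_q(\hat\nu)\ge\E\big[\AW_p^p(\mu^{\mathbf z},\mu^{\mathbf y})\big]^{1/p}.
\end{equation}

Given $\omega$ with $u$ rare, $\|\eta^{z^u}-\eta^{\tilde z^u}\|_E$ has the law of $D/(2n)$. By Cauchy--Schwarz and \eqref{eq:D},
\[
\E\big[\|\bar\eta^{z^u}-\bar\eta^{y^u}\|_E\,\big|\,\omega\big]\ge\frac1{2n}\Big(\E D-\sqrt{\E D^2}\sqrt{2C/K}\Big)\gtrsim h^p,
\]
once $K$ is a large enough constant. With \eqref{eq:sep} and \eqref{eq:two}, this gives $\cR_q(\hat\nu)\gtrsim h$.
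\end{proof}

\appendix
\section{Appendix: the sum over scales}\label{app}

\begin{lemma}\label{lem:sum}
Let $a\in\{0,k\}$, $p<q<\infty$ and $n>0$.
\begin{enumerate}[label=(\roman*)]
\item If $w$ is a probability vector with $\sum_j2^{jq}w_j\lesssim1$, then $S_a(n,w)\lesssim\Psi_a(n)^p$.
\item There is a finitely supported probability vector $w$ with $\sum_j2^{jq}w_j\le2$ and $S_a(n,w)\gtrsim\Psi_a(n)^p$. If $n\ge1$, it satisfies $nw_j\ge1$ whenever $w_j>0$. If $\theta_a<b$, it has $w_0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<1$, use $r\le1$ in (i) and $w_0=1$ in (ii). Let $n\ge1$, and put
\[
v_j=2^{jq}w_j,\qquad\iota=\frac pb,\qquad J=\Big\lfloor\frac{\log_2n}{q+a}\Big\rfloor,\qquad\delta=\iota(q+a)-(q-p).
\]
Then $\delta$ has the sign of $\theta_a-b$, and $2^{-J(q-p)}\asymp n^{-p/\theta_a}\le\Psi_a(n)^p$.

(i) The terms with $j>J$ sum to at most $\sum_{j>J}2^{-j(q-p)}v_j\lesssim2^{-J(q-p)}$. The function $x\mapsto x^\iota r(x)$ is non-decreasing, so
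\begin{equation}\label{eq:term}
2^{jp}w_j\,r(nw_j2^{-ja})\le r(n)\,2^{j\delta}v_j^{1-\iota}.
\end{equation}
If $\delta<0$, the terms with $j\le J$ sum to $\lesssim r(n)=\Psi_a(n)^p$. If $\delta=0$, H\"older's inequality bounds their sum by $Cr(n)(J+1)^\iota\lesssim\Psi_a(n)^p$. If $\delta>0$, we use instead that $g$ is increasing and $w_j\lesssim2^{-jq}$. The term with $j=J-i$ is then
\[
\lesssim2^{-j(q-p)}\,r\big(2^{i(q+a)}\big)\lesssim2^{-J(q-p)}\,2^{-i\delta}\sqrt{1+i},
\]
and we sum over $i\ge0$.

(ii) If $\delta<0$, or if $n$ is below a large constant $n_0$, take $w_0=1$. Then $S_a(n,w)=r(n)\asymp\Psi_a(n)^p$. Otherwise we specify $w_j$ for $j\ge1$ and put the remaining mass, which is at least $1/2$, on $j=0$.

If $\delta>0$, take $w_J=2^{-Jq}$. Then $1\le nw_J2^{-Ja}<2^{q+a}$, so $S_a(n,w)\gtrsim2^{-J(q-p)}\asymp\Psi_a(n)^p$.

If $\delta=0$, let $I=\lfloor J/2\rfloor$ and take $w_j=2^{-jq}/(2I)$ for $1\le j\le I$. For $n\ge n_0$ we have $nw_j2^{-ja}\ge\sqrt n/(2I)\ge n^{1/4}$. So for these $j$ the left-hand side of \eqref{eq:term} is at least half of its right-hand side. Hence $S_a(n,w)\gtrsim r(n)I^\iota\asymp\Psi_a(n)^p$.
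\end{proof}

\end{document}
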